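\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\arabic*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Rand}{\operatorname{Rand}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\eg}[1]{\equiv^{#1}_{M}}

\title[Treeable equivalence of generics]
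{Equivalence of generics can be treeable but not hyperfinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two generic filters over a countable transitive model $M$ are equivalent if they generate the same extension. This relation is hyperfinite for many classical forcing notions. For iterations ending in random forcing, Chen proved that it is not essentially free, because it carries a measure with very strong ergodicity properties.

We prove a converse to Chen's theorem: equivalence of generics has a nonatomic $E_0$-ergodic measure if and only if some generic extension is a random extension of an intermediate model. We then show that this case and the hyperfinite case are not exhaustive. Every $M$ contains a ccc forcing of neither kind. If $M$ satisfies $\diamondsuit$, it contains a ccc forcing whose equivalence of generics is treeable but not hyperfinite, and there are essentially free examples of infinitely many different Borel complexities.
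\end{abstract}

\maketitle

\section{Introduction}

Fix a countable transitive model $M$ of ZFC. Given a forcing notion $\PP\in M$, let $\Gen_M^{\PP}$ be the Polish space of $M$-generic filters on $\PP$, and put
\[
 G\eg{\PP}H\quad\Longleftrightarrow\quad M[G]=M[H].
\]
Smythe~\cite{Smythe} observed that this relation, \emph{equivalence of generics}, is a countable Borel equivalence relation, and began the study of its place in the Borel reducibility hierarchy.

The examples understood so far fall into two groups. In the first, the relation is hyperfinite. This group includes Prikry forcing~\cite{CS}, Cohen forcing~\cite{SmytheCohen}, a large class isolated by De Bondt~\cite{DeBondt}, and Mathias forcing~\cite{Mathias}. The second group consists of random forcing $\B$ and the iterations that end with it. Smythe showed that equivalence of random generics is neither amenable nor treeable. Chen~\cite{Chen} showed that it is not essentially free, and extended this to every forcing of the form $\mathbb Q*\dot\B$. No other non-hyperfinite example seems to be known; see the discussion in~\cite{Mathias}.

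Two questions arise. Which forcing notions behave in the way found by Chen? And does every forcing notion belong to one of the two groups? We answer the first question, and show that the answer to the second is no.

We recall the terminology. A countable Borel equivalence relation is \emph{essentially free} if it is Borel reducible to the orbit relation of a free Borel action of a countable group. A \emph{weak Borel reduction} is a countable-to-one Borel homomorphism. A Borel probability measure $\nu$ is \emph{$F$-ergodic for $E$} if each Borel homomorphism from $E$ to $F$ sends some $\nu$-conull set into one $F$-class. As usual, $E_0$ is eventual equality on $2^\omega$, and $E(F_2,2)$ is the shift relation of the free group $F_2$ on $2^{F_2}$.

Say that $\PP$ has a \emph{random tail} if there are $G\in\Gen_M^{\PP}$, a transitive model $N$ of ZFC with $M\subseteq N\subseteq M[G]$, and a real $r$ random over $N$, such that $M[G]=N[r]$. In other words, below some condition $\PP$ is equivalent to an iteration $\mathbb Q*\dot\B$.

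\begin{theorem}\label{thm:tail}
For a forcing notion $\PP\in M$, the following are equivalent.
\begin{enumerate}
\item $\PP$ has a random tail.
\item Some nonatomic measure is $F$-ergodic for $\eg{\PP}$ for every essentially free $F$.
\item Some nonatomic measure is $E_0$-ergodic for $\eg{\PP}$.
\item The restriction of $E(F_2,2)$ to some set of Bernoulli measure one is weakly Borel reducible to $\eg{\PP}$.
\end{enumerate}
\end{theorem}

The implication from (1) to (2) is due to Chen, and that from (1) to (4) comes from an observation of Smythe. The new implication is from (3) to (1). It excludes many familiar relations from being equivalences of generics.

\begin{corollary}\label{cor:gap}
Let $E$ be a countable Borel equivalence relation with a nonatomic $E_0$-ergodic measure. If $E$ is weakly Borel reducible to $\eg{\PP}$, then $\eg{\PP}$ is not essentially free. In particular, no equivalence of generics is Borel bireducible with the free part of the Bernoulli shift of a nonamenable group, or with the universal treeable relation.
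\end{corollary}

One might now expect equivalence of generics to be hyperfinite whenever there is no random tail. This is false.

\begin{theorem}\label{thm:zfc}
There is a forcing $\PP\in M$, ccc in $M$, which has no random tail and for which $\eg{\PP}$ is not hyperfinite.
\end{theorem}

With Jensen's principle $\diamondsuit$ in the ground model we can identify the relation exactly. The principle holds in $L^M$, and in a generic extension of $M$ with the same reals.

\begin{theorem}\label{thm:treeable}
Suppose that $M\models\diamondsuit$. For each $d\geq1$ there is a forcing $\PP_d\in M$, ccc in $M$, such that
\begin{enumerate}
\item $\eg{\PP_d}$ is Borel isomorphic to the restriction, to a Borel set, of the orbit relation of a free Borel action of $F_2^d$;
\item $\eg{\PP_d}$ is not hyperfinite;
\item $\eg{\PP_d}$ is not Borel reducible to $\eg{\PP_e}$ for $1\leq e<d$.
\end{enumerate}
In particular, $\eg{\PP_1}$ is treeable but not hyperfinite.
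\end{theorem}

Both halves of the paper concern how much a generic can learn about a measure for which it is typical. For Theorem~\ref{thm:tail}, an $E_0$-ergodic measure gives a random walk with a spectral gap. The walk need not belong to $M$, but a good approximation to it does. An error-correcting procedure then extracts from many generics one and the same rough description of the measure. The intermediate model is built from this description.

For the examples we use measures that cannot be learned. They live on a profinite completion of $F_2$, and are obtained from Haar measure by imposing a sequence of linear constraints. Each constraint removes few edges of the orbit graph, so the measures are not hyperfinite. A typical point does not reveal the constraints, and a random constraint is unlikely to hold at two points from different orbits. We force the constraints, add a random point for the resulting measure, and keep only that point. Under $\diamondsuit$ we also place enough of the constraints in the ground model to ensure that the only generic points in the extension are translates of the given one.

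Several ingredients come from earlier work. The passage from strong ergodicity to a local spectral gap is known~\cite{BISG,HMV}, and the error correction resembles the decoding of expander codes. The constraints use the wall structure on homology covers studied by Arzhantseva, Guentner and \v Spakula~\cite{AGS}. The $\diamondsuit$ construction follows the pattern of Jensen's forcing with a unique generic real~\cite{Jensen} and of its $E_0$-invariant version, due to Kanovei and Lyubetsky~\cite{KL}.

\section{Preliminaries}

Measures are Borel probability measures unless stated otherwise. We write $\mu$ for the fair coin measure on $2^\omega$ and $\mu_A$ for its normalized restriction to $A$. Borel sets and functions coded in a transitive model are identified with their reinterpretations. Their measures and integrals are absolute.

Up to Borel isomorphism, $\eg{\PP}$ is unchanged when $\PP$ is replaced by its completion in $M$. If $\A$ is a complete Boolean algebra in $M$, then $\eg{\A}$ is the orbit relation of the group of automorphisms of $\A$ that belong to $M$. This is a theorem of Vop\v enka and H\'ajek; see~\cite[Section~2]{Smythe}. We also use two facts on intermediate models~\cite[15.42 and 15.43]{Jech}. If $K\in M[G]$ is a subset of a set in $M$, there is a least transitive model $M[K]$ of ZFC containing $M\cup\{K\}$. Every model of ZFC between $M$ and $M[G]$ has this form.

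For a countable transitive model $N$, let $\Rand(N)$ be the set of reals random over $N$, and let $E_N^{\B}$ relate $u,v\in\Rand(N)$ when $N[u]=N[v]$.

\begin{theorem}[Chen {\cite[Theorem~1.1]{Chen}}]\label{thm:Chen}
If $A\subseteq\Rand(N)$ is Borel and $\mu(A)>0$, then $\mu_A$ is $F$-ergodic for $E_N^{\B}\restr A$ for every essentially free $F$.
\end{theorem}

\begin{lemma}\label{lem:embed}
If $N$ witnesses that $\PP$ has a random tail, then there are a Borel set $A\subseteq\Rand(N)$ of positive measure and a Borel injection $h\colon A\to\Gen_M^{\PP}$ with $M[h(u)]=N[u]$ for all $u\in A$.
\end{lemma}

\begin{proof}
Write $N=M[K]$ and $M[G]=N[r]$. Choose $\PP$-names $\tau_0,\tau_1\in M$ with $\tau_0^G=K$ and $\tau_1^G=r$, and a $\B$-name $\dot G\in N$ for $G$. Some condition forces over $N$ that $\dot G$ is a filter meeting the dense subsets of $\PP$ in $M$, and that it evaluates $\tau_0$ to $K$ and $\tau_1$ to the random real. Let $A$ be the set of random reals in that condition, and let $h(u)=\dot G^u$. Then $M[h(u)]$ is contained in $N[u]$ and contains $K$ and $u$. The map $h$ is Borel, and $\tau_1$ provides a left inverse.
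\end{proof}

Our examples are quotient algebras, for which we use the following standard description; see~\cite[Chapter~2]{Zapletal} and~\cite[Section~2]{Smythe}.

\begin{lemma}\label{lem:ideal}
Suppose that, in $M$, $I$ is a proper $\sigma$-ideal of Borel subsets of a Polish space and the quotient $\PP$ of the Borel sets by $I$ is ccc. Let $Y$ be the set of points lying in no member of $I$. Then $\eg{\PP}$ is Borel isomorphic to the relation $M[x]=M[y]$ on $Y$. If $x\in Y$, every element of $M[x]$ in a Polish space coded in $M$ is $f(x)$ for some Borel function $f$ coded in $M$.
\end{lemma}

Both assertions hold because a maximal antichain is represented, modulo $I$, by a countable Borel partition.

\section{Recovering a measure from a generic filter}

We begin with the local spectral gap. A short proof gives the form that we need.

\begin{lemma}\label{lem:gap}
Let a countable group $\Gamma$ act in a Borel way on a standard Borel space, and let $\nu_0$ be a quasi-invariant measure that is $E_0$-ergodic for the orbit relation. For each $\lambda>0$ there are a Borel set $Z$ of positive measure, a finite set $\Phi\subseteq\Gamma$, and a Borel Markov kernel
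\[
 P(x,\cdot)=\sum_{\gamma\in\Phi}p_\gamma(x)\,\delta_{\gamma x}
\]
on $Z$ with the following property. If $\nu$ is the normalized restriction of $\nu_0$ to $Z$, then $P$ is reversible for $\nu$ and has norm at most $\lambda$ on the functions of mean zero in $L^2(\nu)$.
\end{lemma}

\begin{proof}
Let $\rho_\gamma>0$ be a Borel function with $\nu_0(\gamma A)=\int_A\rho_\gamma\,d\nu_0$ for all $A$. For a finite symmetric set $\Psi\subseteq\Gamma$, put
\[
 q_\gamma=\frac{\min(1,\rho_\gamma)}{2|\Psi|},\qquad
 e(A,B)=\sum_{\gamma\in\Psi}\int_A q_\gamma(x)1_B(\gamma x)\,d\nu_0(x).
\]
Then $e(A,B)=e(B,A)$. We claim that for some $\Psi$ and some $\kappa>0$,
\begin{equation}\label{eq:balanced}
 \tfrac14\leq\nu_0(A)\leq\tfrac34\quad\Longrightarrow\quad e(A,A^c)\geq\kappa.
\end{equation}
Otherwise, since each $q_\gamma$ is positive, there are sets $A_n$ of measure in $[\frac14,\frac34]$ with $\sum_n\nu_0(A_n\triangle\gamma^{-1}A_n)<\infty$ for every $\gamma$. By the Borel--Cantelli lemma, $x\mapsto(1_{A_n}(x))_n$ is a homomorphism to $E_0$ on an invariant conull set. It therefore takes almost all its values in one class. This forces $\min(\nu_0(A_n),1-\nu_0(A_n))\to0$, a contradiction.

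The family of sets $A$ with $\nu_0(A)\leq\frac14$ and $e(A,A^c)\leq\kappa\nu_0(A)$ is closed under increasing countable unions. Let $A_0$ be a member that is maximal modulo null sets, and put $Z=A_0^c$. Suppose that $B\subseteq Z$ satisfies $0<\nu_0(B)\leq\nu_0(Z)/2$ and $e(B,Z\setminus B)\leq\kappa\nu_0(B)$. Then $A=A_0\cup B$ has $\nu_0(A)\leq\frac58$ and $e(A,A^c)\leq\kappa\nu_0(A)<\kappa$. By maximality $\nu_0(A)>\frac14$, which contradicts~\eqref{eq:balanced}.

Consider the walk on $Z$ that moves from $x$ to $\gamma x$ with probability $q_\gamma(x)$ whenever $\gamma\in\Psi$ and $\gamma x\in Z$, and otherwise stays at $x$. It is reversible, and we have just shown that its Cheeger constant is at least $\kappa$. It stays put with probability at least $\frac12$, so its spectrum is nonnegative. By Cheeger's inequality~\cite{LS}, its norm on functions of mean zero is less than one. Let $P$ be a sufficiently high power.
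\end{proof}

Until the proof of Theorem~\ref{thm:tail}, let $\A$ be a complete Boolean algebra in $M$, and assume that $\eg{\A}$ has a nonatomic $E_0$-ergodic measure. Let $\Omega$ be the Stone space of the countable algebra $\A$, let $[a]\subseteq\Omega$ be the clopen set determined by $a\in\A$, and write $\Gen$ for $\Gen_M^{\A}\subseteq\Omega$. A convex combination of all translates of the given measure, with positive coefficients, is a quasi-invariant measure $\nu_0$. It is still nonatomic and $E_0$-ergodic.

Apply Lemma~\ref{lem:gap} with $\lambda=\frac1{50}$ to obtain $Z,\Phi,P,\nu$. Approximate the $p_\gamma$ by locally constant functions $p'_\gamma\colon\Omega\to\mathbb Q\cap[0,1]$ with sum one, so closely that
\[
 V=\Bigl\{x\in Z:\sum_{\gamma\in\Phi}|p_\gamma(x)-p'_\gamma(x)|>\tfrac1{16}\Bigr\}
\]
has $\nu(V)\leq\frac1{128}$. Let $P'(x,\cdot)=\sum_\gamma p'_\gamma(x)\delta_{\gamma x}$, a kernel on $\Gen$. It is described by finitely many rationals, elements of $\A$ and automorphisms in $M$, so its description belongs to $M$.

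Call $R\subseteq\Gen$ \emph{stable} if $P'(x,R)>\frac34$ for all $x\in R$. Every set $R$ has a largest stable subset $R^\circ$. Since $P'(x,\cdot)$ has finite support, it is given by
\begin{equation}\label{eq:interior}
 R^\circ=\bigcap_nR_n,\qquad R_0=R,\qquad R_{n+1}=\{x\in R_n:P'(x,R_n)>\tfrac34\}.
\end{equation}

\begin{lemma}\label{lem:core}
To each Borel set $W$ with $V\subseteq W\subseteq Z$ and $\nu(W)\leq\frac1{64}$ one can assign a Borel set $C_W\subseteq Z\setminus W$, decreasing in $W$, such that $\nu(C_W)\geq\frac{31}{32}$ and $P(x,C_W)>\frac{15}{16}$ for all $x\in C_W$. In particular, $C_W$ is stable.
\end{lemma}

\begin{proof}
Define an increasing sequence by $W_0=W$ and
\[
 W_{n+1}=W\cup\{x\in Z:P(x,W_n)\geq\tfrac1{16}\}.
\]
If $\nu(W_n)\leq\frac1{32}$, Chebyshev's inequality bounds the measure of the second set by $32^2\lambda^2\nu(W_n)\leq\frac1{64}$. Hence $\nu(W_n)\leq\frac1{32}$ for all $n$. Put $C_W=Z\setminus\bigcup_nW_n$. The inequality for $P$ holds because $P(x,\cdot)$ has finite support. Since $C_W$ misses $V$, it gives $P'(x,C_W)>\frac78$ on $C_W$.
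\end{proof}

Put $C=C_V$. The point of the next lemma is that this one set works for every $R$.

\begin{lemma}\label{lem:stable}
If $R$ is a stable Borel set and $\nu(R)\leq\frac12$, then $\nu(R\cap C)=0$.
\end{lemma}

\begin{proof}
Let $A=R\cap C$. For $x\in A$ we have $P(x,A)>\frac34-\frac1{16}-\frac1{16}=\frac58$. Therefore
\[
 \tfrac58\,\nu(A)\leq\langle P1_A,1_A\rangle\leq\nu(A)^2+\lambda\nu(A)\leq\bigl(\tfrac12+\tfrac1{50}\bigr)\nu(A),
\]
and $\nu(A)=0$.
\end{proof}

\begin{proposition}\label{prop:decode}
There is a set $\cB\subseteq\A$ such that
\begin{enumerate}
\item $a\in\cB$ whenever $\nu([a])\geq\frac12$;
\item $a\notin\cB$ whenever $\nu([a])\leq\frac1{128}$;
\item $\cB\in M[G]$ for $\nu$-almost every $G\in C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in\A$ put
\[
 R_a=(\Gen\setminus[a])^\circ,\qquad T_a=(\Gen\setminus R_a)^\circ,
\]
and let $\cB=\{a:\nu(R_a\cap C)=0\}$. Lemma~\ref{lem:stable} gives (1). If $\nu([a])\leq\frac1{128}$, apply Lemma~\ref{lem:core} to $W=V\cup([a]\cap Z)$. Then $C_W\subseteq R_a\cap C$, which gives (2).

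Suppose that $a\in\cB$. By quasi-invariance of $\nu_0$, the saturation $L$ of $R_a\cap C$ is null. The set $C\setminus L$ is stable and misses $R_a$, so it is contained in $T_a$. Suppose instead that $a\notin\cB$. By Lemma~\ref{lem:stable}, $\nu(R_a)>\frac12$. Hence $\nu(T_a)<\frac12$, and the same lemma shows that $T_a\cap C$ is null. As $\A$ is countable, almost every $G\in C$ satisfies
\[
 \cB=\{a\in\A:G\in T_a\}.
\]
The right side belongs to $M[G]$. Indeed, the orbit of $G$ under the group generated by $\Phi$ is in $M[G]$, as is the restriction of $P'$ to that orbit. The intersection of $T_a$ with the orbit is obtained, uniformly in $a$, by performing the absolute recursion~\eqref{eq:interior} twice.
\end{proof}

\begin{proposition}\label{prop:tail}
The algebra $\A$ has a random tail.
\end{proposition}

\begin{proof}
Let $N=M[\cB]$. By Proposition~\ref{prop:decode}, this is a countable model of ZFC contained in $M[G]$ for almost every $G\in C$.

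On each finite subalgebra of $\A$, the measure $\nu$ solves the inequalities $m(a)\geq\frac1{128}$ for $a\in\cB$. These inequalities therefore have a rational solution. By compactness in $N$, there is a finitely additive probability measure $m\in N$ on $\A$ satisfying all of them. Let $\bar m$ be the Borel measure on $\Omega$ with $\bar m([a])=m(a)$.

No $\bar m$-null set contains $\nu$-almost all of $C$. For otherwise we could approximate such a set by a clopen set $[a]$ with $\nu([a])\geq\frac12$ and $m(a)<\frac1{128}$, although $a\in\cB$.

In $N$, let $\mathbb D$ be the measure algebra obtained by completing $\A$ in the pseudometric $m(a\triangle a')$, and let $\pi\colon\A\to\mathbb D$ be the canonical map. Still in $N$, choose for each $b\in\mathbb D$ a sequence $(a_n^b)$ with $\pi(a_n^b)$ within $2^{-n}$ of $b$. Put $\hat b=\limsup_n[a_n^b]\subseteq\Omega$. Modulo $\bar m$-null sets, $b\mapsto\hat b$ preserves the Boolean operations and the measure, and sends $\pi(a)$ to $[a]$. The measures of the members of a maximal antichain in $N$ sum to one, and $N$ is countable. Hence, for $\bar m$-almost every $G\in\Omega$,
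\[
 H_G=\{b\in\mathbb D:G\in\hat b\}
\]
is an $N$-generic ultrafilter with $\pi^{-1}[H_G]=G$.

Since $\nu$ is nonatomic, we can choose such a $G\in C$ with $N\subseteq M[G]$ and $G\notin N$. Then $H_G\in M[G]$ and $G\in N[H_G]$, so $M[G]=N[H_G]\neq N$. By Maharam's theorem in $N$, the filter $H_G$ contains a condition below which $\mathbb D$ is the measure algebra of $2^\kappa$, for some infinite $\kappa$. Writing $2^\kappa$ as $2^\kappa\times2^\omega$, we obtain $M[G]=N[z][r]$ with $r$ random over $N[z]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
A weak Borel reduction pushes a nonatomic $F$-ergodic measure forward to a nonatomic $F$-ergodic measure. Thus (1) implies (2), by Lemma~\ref{lem:embed} and Theorem~\ref{thm:Chen}. Since $E_0$ is essentially free, (2) implies (3). Proposition~\ref{prop:tail} shows that (3) implies (1).

Assume (1), and take $N,A,h$ from Lemma~\ref{lem:embed}. Identify $2^{F_2}$ with $2^\omega$ by a bijection in $M$. As in~\cite[Theorem~4.3]{Smythe}, the shift preserves $\Rand(N)$ and does not change $N[u]$. Almost every $u\in\Rand(N)$ has a finite modification in $A$. Taking the first such modification and applying $h$ gives the weak reduction in (4). Finally, Bernoulli shifts of nonamenable groups are $E_0$-ergodic~\cite[Theorem~A4.1]{HK}, so (4) implies (3).
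\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Pushing the measure forward gives (3) of Theorem~\ref{thm:tail}, and hence (2). A reduction of $\eg{\PP}$ to an essentially free relation would then concentrate a nonatomic measure on one countable class. The relations named in the last sentence of the corollary are essentially free and have nonatomic $E_0$-ergodic measures.
\end{proof}

\section{A family of measures on a profinite group}\label{sec:measures}

Let $F_2=\langle g_0,g_1\rangle$. Put $\Delta_0=F_2$, and let $\Delta_{j+1}$ be the subgroup generated by the squares of elements of $\Delta_j$. These are characteristic subgroups of finite index, and their intersection is trivial~\cite[Proposition~I.3.3]{LyS}. Put
\[
 Q_j=F_2/\Delta_j,\qquad X=\varprojlim Q_j.
\]
Write $x_j$ for the image of $x\in X$ in $Q_j$, and $\eta$ for Haar measure on $X$. The group $F_2$ acts freely on $X$ by right multiplication. Let $E$ be the orbit relation.

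Let $H_j$ be the Cayley multigraph of $Q_j$. Its edges are the pairs $(q,g)\in Q_j\times\{g_0,g_1\}$, where $(q,g)$ joins $q$ to $qg$. We identify sets of edges with $1$-chains modulo $2$. For $w\in F_2$, let $\omega_j(w)$ be the set of edges traversed an odd number of times by the path from $1$ labelled $w$.

On $\Delta_j=\pi_1(H_j)$, the map $\omega_j$ is the homomorphism onto the cycle space of $H_j$, with kernel $\Delta_{j+1}$. It follows that $\omega_j$ factors through $Q_{j+1}$. It maps the fiber of $Q_{j+1}$ over $q\in Q_j$ bijectively onto the set of chains whose boundary is that of a path from $1$ to $q$. We regard $\omega_j$ as a function on $X$. For $g\in\{g_0,g_1\}$,
\begin{equation}\label{eq:step}
 \omega_j(xg)=\omega_j(x)\triangle\{(x_j,g)\}.
\end{equation}

\begin{lemma}\label{lem:far}
If $y\notin xF_2$, then $|\omega_j(x)\triangle\omega_j(y)|\to\infty$.
\end{lemma}

\begin{proof}
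The chain $\omega_j(x)\triangle\omega_j(y)$ contains a path from $x_j$ to $y_j$. If its size is bounded for infinitely many $j$, then some fixed word $w$ satisfies $y_j=x_jw$ for infinitely many $j$. Hence $y=xw$.
\end{proof}

A \emph{constraint of level $k$} is a pair $o=(B,c)$, where $B$ is a set of edges whose removal leaves $H_{2k+1}$ connected, and $c\subseteq B$. It determines the clopen set
\[
 S_k(o)=\{x\in X:\omega_{2k+1}(x)\cap B=c\},
\]
which depends only on $x_{2k+2}$. By the Nielsen--Schreier formula, the fibers of $Q_{2k+1}\to Q_{2k}$ have size $n_k=2^{|Q_{2k}|+1}$. The \emph{weight} of $o$ is
\[
 \|o\|=\frac1{n_k}\max_{q\in Q_{2k}}\bigl|\{(u,g)\in B:u\text{ lies over }q\}\bigr|.
\]
Let $O_k$ be the finite set of constraints of level $k$. We write $0$ for the trivial constraint $(\varnothing,\varnothing)$.

Each edge of $B$ lies on a cycle that contains no other edge of $B$. Thus restriction to $B$ maps the cycle space onto $2^B$, and
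\[
 \eta\bigl(S_k(B,c)\mid x_{2k+1}\bigr)=2^{-|B|}.
\]
Given $s\in\prod_kO_k$, with $s(k)=(B_k,c_k)$, put
\[
 X_s^n=\bigcap_{k<n}S_k(s(k)),\qquad X_s=\bigcap_nX_s^n,\qquad\|s\|=\sum_k\|s(k)\|.
\]
The conditional measure $\eta(\,\cdot\mid X_s^n)$ has density $\prod_{k<n}2^{|B_k|}1_{S_k(s(k))}$, and all later ones have the same projection to $Q_{2n+1}$. Let $\nu_s$ be the measure with these projections. It is concentrated on $X_s$. Under $\nu_s$, the coordinate $x_{2k+1}$ is uniformly distributed in its fiber, given $x_{2k}$.

Write $s[k\mapsto o]$ for $s$ with its $k$th entry replaced by $o$. The formula for the densities shows that if $s(k)=0$, then
\begin{equation}\label{eq:condition}
 \nu_{s[k\mapsto(B,c)]}=2^{|B|}\,\nu_s\restr S_k(B,c).
\end{equation}

Recall that the \emph{cost} of a Borel graph, with respect to an invariant measure, is half its average degree.

\begin{lemma}\label{lem:cost}
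The measure $\nu_s$ is invariant for $E\restr X_s$. The forest on $X_s$ with edges $\{x,xg\}$, for $g\in\{g_0,g_1\}$, has cost at least $2-\|s\|$. Consequently, if $\|s\|<1$, then $E$ is not hyperfinite on any $\nu_s$-conull set.
\end{lemma}

\begin{proof}
For $w\in F_2$ and clopen $U$,
\[
 \nu_s(U\cap X_s\cap X_sw^{-1})=\lim_n\frac{\eta(U\cap X_s^n\cap X_s^nw^{-1})}{\eta(X_s^n)}.
\]
By right invariance of $\eta$, this equals $\nu_s(Uw\cap X_sw\cap X_s)$. So $\nu_s$ is invariant.

Let $x\in X_s$. By~\eqref{eq:step}, $xg\notin S_k(s(k))$ exactly when $(x_{2k+1},g)\in B_k$. The expected number of generators $g$ for which this happens is at most $\|s(k)\|$. Summing over $k$ gives the bound on the cost. Finally, a forest in a hyperfinite relation is an increasing union of forests with finite components, and so has cost at most one.
\end{proof}

From now on we fix $d\geq1$ and work in $X^d$, with the orbit relation $E^d$ of $F_2^d$. For $o=(o^1,\dots,o^d)\in O_k^d$, put $S_k(o)=\prod_iS_k(o^i)$ and $\|o\|=\sum_i\|o^i\|$. For $s\in\prod_kO_k^d$, put $X_s=\prod_iX_{s^i}$ and $\nu_s=\prod_i\nu_{s^i}$. The tuple of trivial constraints is again denoted by $0$.

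By an \emph{off-orbit kernel} we mean a Borel assignment $x\mapsto m_x$ of measures on $X^d$, of total mass at most one, such that $m_x(xF_2^d)=0$ for all $x$. Given such a kernel, define
\[
 J_k(s)=\int m_x\bigl(S_k(s(k))\bigr)\,d\nu_s(x).
\]

\begin{proposition}\label{prop:separate}
Fix an off-orbit kernel, a sequence $s$, and $\varepsilon>0$. For all sufficiently large $k$ with $s(k)=0$, there is $o\in O_k^d$ with $\|o\|<\varepsilon$ and $J_k(s[k\mapsto o])<\varepsilon$.
\end{proposition}

\begin{proof}
We may assume $\varepsilon<1$. Put $\delta=\varepsilon/(4d)$ and $j=2k+1$. Choose a random constraint $(B,c)\in O_k$ as follows. Take a uniform spanning tree $T$ of $H_j$. Put each edge outside $T$ into $B$ independently with probability $\delta$. Then take $c\subseteq B$ uniformly.

The graph $H_j$ is edge-transitive, since interchanging $g_0$ and $g_1$ preserves $\Delta_j$. Hence each edge lies in $T$ with probability less than $\frac12$. Distinct edges are nonpositively correlated in $T$~\cite[Section~4.2]{LP}, and therefore also in $B$. For a nonempty set $D$ of edges, $|B\cap D|$ thus has mean at least $\delta|D|/2$ and variance at most its mean. By Chebyshev's inequality,
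\begin{equation}\label{eq:miss}
 \Pr(B\cap D=\varnothing)\leq\frac2{\delta|D|}.
\end{equation}
The same inequality, applied to the $2n_k$ edges starting over each $q\in Q_{2k}$, gives
\[
 \Pr\bigl(\|(B,c)\|>3\delta\bigr)\leq\frac{2|Q_{2k}|}{\delta n_k}\longrightarrow0.
\]

Let $o$ consist of $d$ independent such constraints $(B^i,c^i)$. Then $\|o\|<\varepsilon$ with probability tending to one. Put $D^i_j(x,y)=\omega_j(x^i)\triangle\omega_j(y^i)$. For fixed $B^1,\dots,B^d$, the sets $S_k(o)$ partition $X^d$ as the $c^i$ vary. Two points $x,y$ lie in the same piece exactly when $B^i\cap D^i_j(x,y)=\varnothing$ for all $i$. By~\eqref{eq:condition} and~\eqref{eq:miss}, the expected value of $J_k(s[k\mapsto o])$ is at most
\[
 \iint\min\Bigl(1,\frac2{\delta\max_i|D^i_j(x,y)|}\Bigr)\,dm_x(y)\,d\nu_s(x).
\]
This tends to zero by Lemma~\ref{lem:far} and dominated convergence. For large $k$, some $o$ therefore meets both requirements.
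\end{proof}

\section{Generic sequences of constraints}

Let $\Sigma$ be the set of $s\in\prod_kO_k^d$ that have finite weight and infinitely many trivial entries. Write $p\sqsubseteq s$ if $s(k)=p(k)$ whenever $p(k)\neq0$. A star, as in $\sqsubseteq^*$ and $=^*$, allows finitely many exceptions. A \emph{tower} is a nonempty sequence $(p_\beta)_{\beta<\alpha}$ in $\Sigma$ such that $p_0$ is identically $0$ and $p_\beta\sqsubseteq^*p_\gamma$ for $\beta<\gamma$.

Given a tower, let $\SSS_\alpha$ be the set of triples $(n,p,t)$ such that $n\in\omega$, $p=^*p_\beta$ for some $\beta<\alpha$, and $t>\|p\|$ is rational. A sequence $s$ \emph{satisfies} $(n,p,t)$ if
\[
 s\restr n=p\restr n,\qquad p\sqsubseteq s,\qquad\|s\|<t.
\]
Put $(n',p',t')\leq(n,p,t)$ if $n'\geq n$, $t'\leq t$, and $p'$ satisfies $(n,p,t)$. A sequence that satisfies a condition also satisfies every weaker one.

Let $\cM$ be a countable transitive model of ZFC without the power set axiom, with $\SSS_\alpha\in\cM$. We call $s$ \emph{$\SSS_\alpha$-generic over $\cM$} if it satisfies a member of each dense subset of $\SSS_\alpha$ in $\cM$.

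\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Two conditions are compatible if and only if some sequence satisfies both. In particular, compatibility does not depend on $\alpha$.
\item The $\cM$-generic filters are exactly the sets of conditions satisfied by generic sequences. A generic sequence $s$ belongs to $\Sigma$, and $p_\beta\sqsubseteq^*s$ for all $\beta<\alpha$.
\item If $s$ is generic and $s'=^*s$, then $s'$ is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The middle coordinate of a common extension satisfies both conditions. Conversely, suppose that $s$ satisfies $(n,p,t)$ and $(n',p',t')$, where we may assume $p\sqsubseteq^*p'$. For large $l$, let $p''$ agree with $s$ below $l$ and with $p'$ from $l$ on. Then $(l,p'',\min(t,t'))$ is a common extension, and $s$ satisfies it.

(2) By the last observation, the conditions satisfied by any sequence form a filter. Conversely, given a generic filter, let $s$ be the union of the stems $p\restr n$ of its members. Below each of its members $(n,p,t)$, the filter contains a condition with a smaller last coordinate, so $s$ satisfies $(n,p,t)$. Generic filters are maximal, so this filter is the one determined by $s$.

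Lengthening stems shows that $s$ has infinitely many trivial entries. If $(n,p,t)$ is a condition with $p\sqsubseteq^*p_\beta$, replacing a sufficiently remote tail of $p$ by that of $p_\beta$ gives a stronger condition. Hence $p_\beta\sqsubseteq^*s$.

(3) Suppose that $s$ and $s'$ agree from $l$ on. Consider the conditions $(n,p,t)$ with $n\geq l$ and $p\restr l=s\restr l$. Replace $p\restr l$ by $s'\restr l$, and add the rational number $\|s'\|-\|s\|$ to $t$. This is an isomorphism in $\cM$ between two open subsets of $\SSS_\alpha$. It takes conditions satisfied by $s$ to conditions satisfied by $s'$.
\end{proof}

\begin{lemma}\label{lem:liminf}
For every off-orbit kernel coded in $\cM$ and every $s$ that is $\SSS_\alpha$-generic over $\cM$, we have $\liminf_kJ_k(s)=0$.
\end{lemma}

\begin{proof}
Otherwise some condition $(n,p,t)$ forces that $J_k(\dot s)\geq\varepsilon$ for all $k\geq n$, where $\varepsilon>0$ is rational. We may assume $\|p\|<t-\varepsilon$. Take a generic $s$ satisfying $(n,p,t-\varepsilon)$. By Proposition~\ref{prop:separate}, there are $k\geq n$ with $s(k)=0$ and a constraint $o$ with $\|o\|<\varepsilon$ such that $s'=s[k\mapsto o]$ has $J_k(s')<\varepsilon$. But $s'$ is generic by Lemma~\ref{lem:basic}, and it satisfies $(n,p,t)$.
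\end{proof}

Now suppose that a tower belongs to $M$ and that its poset $\SSS$ is ccc in $M$. In $M$, let $I$ be the $\sigma$-ideal of Borel sets $A\subseteq X^d$ such that
\[
 \Vdash_{\SSS}\ \nu_{\dot s}(A)=0,
\]
and let $\PP(\SSS)$ be the quotient of the Borel sets by $I$. It embeds into the completion of the ccc iteration that adds $\dot s$ and then a $\nu_{\dot s}$-random point. So Lemma~\ref{lem:ideal} applies. We identify $\eg{\PP(\SSS)}$ with the relation $M[x]=M[y]$ on the set $Y\subseteq X^d$ of generic points.

\begin{lemma}\label{lem:nonhyperfinite}
The relation $\eg{\PP(\SSS)}$ contains $E^d\restr Y$, and $\nu_s(Y)=1$ for some $s$ with $\|s\|<1$. In particular, $\eg{\PP(\SSS)}$ is not hyperfinite.
\end{lemma}

\begin{proof}
The action is coded in $M$, which gives the inclusion. Let $s$ be $\SSS$-generic over $M$ and satisfy $(0,p_0,1)$. The countably many members of $I$ are $\nu_s$-null, so $\nu_s(Y)=1$. By Fubini's theorem, some section of $Y$ in the first coordinate is $\nu_{s^1}$-conull. Lemma~\ref{lem:cost} shows that $E^d\restr Y$ is not hyperfinite, and hyperfiniteness passes to subrelations.
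\end{proof}

\section{Non-hyperfinite equivalence of generics}

The first example uses the shortest tower.

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Take $d=1$ and the tower consisting of $p_0$ alone. Its poset $\SSS_1$ is countable in $M$. Put $\PP=\PP(\SSS_1)$. By Lemma~\ref{lem:nonhyperfinite}, it remains to show that $\PP$ has no random tail.

Suppose that $x\in Y$ and $M[x]=N[r]$, where $M\subseteq N$ and $r$ is random over $N$. There are Borel maps $h$ coded in $N$ and $h'$ coded in $M$ with $x=h(r)$ and $r=h'(x)$. The set $A=\{u:h'(h(u))=u\}$ is coded in $N$ and contains $r$, so it has positive measure. Thus $m=h_*\mu_A$ is a nonatomic measure in $N$, and $x$ lies in no $m$-null Borel set coded in $N$.

Since $m\in M[x]$, there is a Borel assignment $y\mapsto m_y$ coded in $M$ with $m_x=m$. Redefining $m_y$ to be $\eta$ when it has an atom, we make this an off-orbit kernel.

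In $M$, list the conditions of $\SSS_1$ as $(q_i)$, each occurring infinitely often. By Lemma~\ref{lem:liminf}, choose $q_i'\leq q_i$, levels $k_i$ and constraints $o_i\in O_{k_i}$ such that
\[
 q_i'\ \Vdash\ \dot s(k_i)=o_i\ \text{ and }\ J_{k_i}(\dot s)<4^{-i}.
\]
Put $U_i=S_{k_i}(o_i)$ and
\[
 L=\{y\in X:\text{for infinitely many }i,\ y\in U_i\text{ and }m_y(U_i)\leq2^{-i}\}.
\]
Every $s$ generic over $M$ satisfies $q_i'$ for infinitely many $i$. For such $i$ we have $\nu_s(U_i)=1$, and Markov's inequality gives $\nu_s\{y:m_y(U_i)>2^{-i}\}\leq2^{-i}$. Hence $\nu_s(L)=1$. It follows that $X\setminus L\in I$, and so $x\in L$.

Thus $x$ lies in infinitely many of those sets $U_i$ for which $m(U_i)\leq2^{-i}$. The set of points with this property is $m$-null and coded in $N$, a contradiction.
\end{proof}

For the second example, assume that $M\models\diamondsuit$ and fix $d\geq1$. The following construction takes place in $M$. Fix a bijection $\iota\colon\omega_1\to H_{\omega_1}$ and a $\diamondsuit$-sequence $(D_\alpha)_{\alpha<\omega_1}$. Start with $p_0$. At stage $\alpha\geq1$, choose a countable $\cM_\alpha\prec H_{\omega_1}$ containing
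\[
 (p_\beta)_{\beta<\alpha},\qquad(\cM_\beta)_{1\leq\beta<\alpha},\qquad\iota\restr\alpha,\qquad\iota[D_\alpha],
\]
and let $p_\alpha$ be $\SSS_\alpha$-generic over $\cM_\alpha$. The models $\cM_\alpha$ are transitive and increasing, with union $H_{\omega_1}$. By Lemma~\ref{lem:basic} we obtain a tower of length $\omega_1$. Let $\SSS=\bigcup_\alpha\SSS_\alpha$ be its poset.

\begin{lemma}\label{lem:seal}
Every predense subset of $\SSS_\alpha$ that belongs to $\cM_\alpha$ is predense in $\SSS$. The poset $\SSS$ is ccc in $M$.
\end{lemma}

\begin{proof}
Let $D$ be such a set. We show by induction on $\gamma\geq\alpha$ that $D$ is predense in $\SSS_\gamma$. Limit stages are immediate. A condition in $\SSS_{\gamma+1}\setminus\SSS_\gamma$ has the form $(n,p,t)$ with $p=^*p_\gamma$. Then $p$ is $\SSS_\gamma$-generic over $\cM_\gamma$, and $D\in\cM_\gamma$ is predense in $\SSS_\gamma$. So $p$ satisfies some member of $D$. It also satisfies $(n,p,t)$, and the two conditions are compatible.

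Now let $D\in M$ be a maximal antichain of $\SSS$. For club many $\alpha$, the set $D\cap\SSS_\alpha$ is predense in $\SSS_\alpha$ and equals $D\cap\iota[\alpha]$. By $\diamondsuit$, for one such $\alpha$ it equals $\iota[D_\alpha]\in\cM_\alpha$. It is then predense in $\SSS$, so it is all of $D$.
\end{proof}

In particular, a sequence that is $\SSS$-generic over $M$ is $\SSS_\alpha$-generic over $\cM_\alpha$ for every $\alpha$. Put $\PP_d=\PP(\SSS)$, with ideal $I$ and set of generic points $Y$.

\begin{proposition}\label{prop:rigid}
If $x,y\in Y$ and $y\in M[x]$, then $y\in xF_2^d$.
\end{proposition}

\begin{proof}
Write $y=f(x)$, where $f\colon X^d\to X^d$ is Borel and coded in some $\cM_\alpha$. Put
\[
 A=\{z:f(z)\notin zF_2^d\},\qquad Y_\alpha=\liminf_kS_k(p_\alpha(k)).
\]
Every $s$ generic over $M$ has $p_\alpha\sqsubseteq^*s$, and hence $X_s\subseteq Y_\alpha$. So the complement of $Y_\alpha$ is in $I$, and $y\in Y_\alpha$. It suffices to prove that $A\cap f^{-1}(Y_\alpha)\in I$, for then $x\notin A$.

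Consider the off-orbit kernel $m_z=1_A(z)\,\delta_{f(z)}$. For this kernel,
\[
 J_k(s)=\nu_s\bigl(A\cap f^{-1}(S_k(s(k)))\bigr).
\]
Fix $i\in\omega$. Let $D$ be the set of $(n,p,t)\in\SSS_{\alpha+1}$ for which there are $k$ and $q\in\SSS_\alpha$ such that
\begin{enumerate}
\item $i\leq k<n$ and $p(k)=p_\alpha(k)$;
\item $(n,p,t)\leq q$, and $q$ forces $J_k(\dot s)<2^{-i}$ over $\cM_\alpha$.
\end{enumerate}
Then $D\in\cM_{\alpha+1}$. To see that $D$ is dense in $\SSS_{\alpha+1}$, first extend a given condition to one of the form $(n,p,t)$ with $p=^*p_\alpha$. The sequence $p$ is $\SSS_\alpha$-generic over $\cM_\alpha$. By Lemma~\ref{lem:liminf}, there is $k\geq i$ with $p(k)=p_\alpha(k)$ and $J_k(p)<2^{-i}$. This inequality is forced by some $q\in\SSS_\alpha$ that $p$ satisfies. Increasing $n$ and decreasing $t$ gives a member of $D$.

Let $s$ be $\SSS$-generic over $M$. By Lemma~\ref{lem:seal}, it satisfies a member of $D$, and it is $\SSS_\alpha$-generic over $\cM_\alpha$. For the corresponding $k\geq i$ we therefore have $s(k)=p_\alpha(k)$ and
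\[
 \nu_s\bigl(A\cap f^{-1}(S_k(p_\alpha(k)))\bigr)<2^{-i}.
\]
Since $i$ was arbitrary, Fatou's lemma gives $\nu_s(A\cap f^{-1}(Y_\alpha))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treeable}]
By Proposition~\ref{prop:rigid} and Lemma~\ref{lem:nonhyperfinite}, the relation $\eg{\PP_d}$ is $E^d\restr Y$ and is not hyperfinite. This proves (1) and (2). Free actions of $F_2$ are treeable, and treeability passes to restrictions to Borel sets~\cite[Proposition~3.3]{JKL}. Hence $\eg{\PP_1}$ is treeable.

For (3) we use two known results. First, an ergodic probability-measure-preserving relation with a treeing of cost greater than one contains the orbit relation of an almost everywhere free action of $F_2$~\cite[Sections~27 and~28]{KM}. Second, let $\mathcal C_e$ be the class of countable Borel equivalence relations whose classes carry, in a Borel way, contractible simplicial complexes of dimension at most $e$. This class contains the orbit relations of free actions of $F_2^e$, and is closed downward under inclusion and Borel reducibility. By Gaboriau's theory of $\ell^2$-Betti numbers, it contains no free probability-measure-preserving action of $F_2^d$ with $d>e$; see~\cite{Gaboriau} and~\cite[Appendix~D]{HK}.

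Take $s$ as in Lemma~\ref{lem:nonhyperfinite}. For each $i\leq d$, the forest of Lemma~\ref{lem:cost} has cost greater than one for $\nu_{s^i}$. The same is then true for a positive-measure set of ergodic components of the relation it generates. By Fubini's theorem, we can choose one such component for each $i$ so that $Y$ is conull for their product. Thus $E^d\restr Y$ contains, on a Borel set, the orbit relation of a free probability-measure-preserving action of $F_2^d$. It follows that $\eg{\PP_d}\notin\mathcal C_e$ for $e<d$, whereas $\eg{\PP_e}\in\mathcal C_e$ by (1).
\end{proof}

\begin{remark}
The algebras $\PP_d$ have no random tail, by Theorem~\ref{thm:tail}, since their equivalences of generics are essentially free. All our examples nevertheless add random reals. Under every $\nu_s$, the positions of the coordinates $x_{2k+1}$ in their fibers are independent and uniform, so they form a random sequence over $M$ when $x\in Y$. We do not know whether a forcing that adds no random reals can have non-hyperfinite equivalence of generics. Nor do we know whether Theorem~\ref{thm:treeable} holds for every $M$ without the hypothesis $\diamondsuit$.
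\end{remark}

\end{document}
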